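# Optimal mixed Poisson approximation, and approximation at rate 1/n, for node depths in random binary search trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grübel and Stefanoski approximated the depth of key $l$ in a random binary search tree of size $n$ by a Poisson law, with total variation error $O(1/\log n)$. For central keys they also gave a mixed Poisson approximation with Wasserstein error $O((\log n)^{-1/2})$. We determine the distance to the whole class of mixed Poisson laws in both metrics, with exact constants and uniformly in $l$. For the five smallest and five largest keys, mixing gains nothing asymptotically. For all other keys the optimal errors are of order $(\log n)^{-2}$ and $(\log n)^{-3/2}$. We also give explicit laws outside this class whose error is $O(1/n)$ in both metrics, uniformly in $l$.

## 1. Introduction

Insert a uniformly random permutation of $\{1,\dots,n\}$ into a binary search tree, and let $X_{n,l}$ be the depth of key $l$. Put $m=n+1-l$. Since $X_{n,l}$ and $X_{n,m}$ have the same law, **we assume $l\le m$ throughout**. Write $H_k^{(j)}=\sum_{i\le k}i^{-j}$ and $H_k=H_k^{(1)}$. Total variation distance is $d_{TV}$, and $L^1$-Wasserstein distance is $d_W$. The mixed Poisson law with mixing distribution $\nu$ is $\mathrm{MixPo}(\nu)$.

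### Previous results

Arora and Dent [2] showed that
$$\lambda:=EX_{n,l}=H_l+H_m-2 .$$
The variance is known exactly [9, 11], and Devroye and Neininger [6] proved asymptotic normality for every sequence of keys. Grübel and Stefanoski [7, Theorems 3 and 6] proved
$$d_{TV}(X_{n,l},\mathrm{Po}(\lambda))\le\frac{28+\pi^2}{\log n},\qquad d_W(X_{n,l},\mathrm{MixPo}(\nu_{n,t}))=O\big((\log n)^{-1/2}\big).\tag{1}$$
The second bound assumes $l/n=t+O((\log n)^{-1/2})$ with $0<t<1$. Here $\nu_{n,t}$ is the law of $(2\log n+2\gamma+\log(t(1-t))-2\mathcal X)^+$, with $\mathcal X$ standard exponential. To my knowledge these are the strongest approximations of $X_{n,l}$ in the literature; see also the review in [1, §2.1].

For general sequences, Hwang [8] obtained sharp Poisson approximations from generating function asymptotics. Higher-order approximations, mainly by signed measures, are developed in [3, 4]. Those results concern prescribed approximants, whereas we minimise over all mixing distributions.

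### New results

Let $h_0=1$, $h_j(l)=\sum_{i\le l}h_{j-1}(i)/i$ and $\tau_l=\sum_{i\le l}H_i/i^2$. Define
$$\begin{aligned}
\kappa_2(l)&=4-2H_l/l-\zeta(2)-H_l^{(2)},\\
\kappa_3(l)&=-16+12h_2(l)/l+2\zeta(3)+2H_l^{(3)},\\
\kappa_4(l)&=96-(96h_3(l)-24\tau_l)/l-12H_l^2/l^2-6\zeta(4)-6H_l^{(4)},\\
\delta(l)&=\kappa_3(l)^2/\kappa_2(l)-2\kappa_2(l)^2-\kappa_4(l).
\end{aligned}$$
The argument $\infty$ denotes the limit as $l\to\infty$. Thus $\kappa_2(\infty)=4-\pi^2/3$ and $\delta(\infty)\approx92.36$. Let $\mathcal N$ be standard normal, and put
$$L=\min\{E|q(\mathcal N)|:\ q\text{ a monic quartic},\ Eq(\mathcal N)=0\}\approx1.759 .$$

**Theorem 1.** *As $n\to\infty$, the following equivalences hold uniformly in the indicated $l$. Infima are over all probability measures $\nu$ on $[0,\infty)$.*

*(a) For all $l$, we have $\kappa_2(l)\ne0$ and*
$$d_{TV}(X_{n,l},\mathrm{Po}(\lambda))\sim\frac{|\kappa_2(l)|}{\sqrt{2\pi e}\,\lambda},\qquad d_W(X_{n,l},\mathrm{Po}(\lambda))\sim\frac{|\kappa_2(l)|}{\sqrt{2\pi\lambda}}.$$
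*In particular, $(\log n)\max_l d_{TV}(X_{n,l},\mathrm{Po}(\lambda))\to(4-\pi^2/3)/\sqrt{2\pi e}\approx0.172$.*

*(b) For $l\le5$, the infima over $\nu$ of $d_{TV}(X_{n,l},\mathrm{MixPo}(\nu))$ and $d_W(X_{n,l},\mathrm{MixPo}(\nu))$ have the same asymptotics as in (a).*

*(c) For $l\ge6$, we have $\delta(l)>0$ and*
$$\inf_\nu d_{TV}(X_{n,l},\mathrm{MixPo}(\nu))\sim\frac{L}{48}\,\frac{\delta(l)}{\lambda^2},\qquad
\inf_\nu d_W(X_{n,l},\mathrm{MixPo}(\nu))\sim\frac{\log2}{6\sqrt{2\pi}}\,\frac{\delta(l)}{\lambda^{3/2}}.$$
*Each infimum is asymptotically attained by mixing distributions with two atoms.*

For $l\asymp n$, the optimal errors in (c) are about $0.846(\log n)^{-2}$ and $1.505(\log n)^{-3/2}$. To do better one must leave the mixed Poisson class, and then a polynomial rate is possible.

Let $B_i,B_i'\sim\mathrm{Ber}(1/i)$, let $K$ be uniform on $\{0,\dots,l-1\}$, and let $P(G=k)=2^{-k}$ for $k\ge1$, all independent. Put $S_k=\sum_{i\le k}B_i$, $S_k'=\sum_{i\le k}B_i'$, and
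$$Y_{n,l}=S_l+S_m'-G,\qquad Z_{n,l}=S_K+S_K'+(S_m-S_l).$$

**Theorem 2.** *There is an absolute constant $c$ such that, for all $n$ and $l\le m$,*
$$\text{(a)}\qquad \frac1{4\sqrt{lm}}\le d_{TV}(X_{n,l},Y_{n,l})\le d_W(X_{n,l},Y_{n,l})\le9\Big(\frac1l+\frac1m\Big),$$
$$\text{(b)}\qquad \frac{l-1}{mn}\le d_{TV}(X_{n,l},Z_{n,l})\le d_W(X_{n,l},Z_{n,l})\le\frac cn .$$

So for central keys the depth is at distance $\Theta(1/n)$ from a sum of independent variables. Part (b) replaces both logarithmic rates in (1) by $1/n$, with no restriction on the key.

## 2. Preliminaries

Throughout, $w=z-1$, and "pgf" means probability generating function. For $A=\sum_kA_kz^k$ let $\|A\|=\sum_k|A_k|$. This norm is submultiplicative, $\|w\|=2$, and every pgf has norm 1. For pgfs $P,Q$ and $s\in\{0,1\}$ put
$$D_s(P,Q)=\|(P-Q)/w^s\|.$$
Then $D_0=2d_{TV}$. The coefficients of $(P-Q)/w$ are differences of tail probabilities, so $D_1=d_W$. In particular $d_{TV}\le d_W$.

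The pgf of $S_k$ is
$$R_k=\prod_{i=1}^k\Big(1+\frac wi\Big)=\frac{\Gamma(k+z)}{\Gamma(z)\,k!}.$$
We set $R_{-1}=0$.

Put $a=l-1$ and $b=m-1$. Give the keys independent arrival times, uniform on $(0,1)$, and let $U$ be the time of key $l$. Let $I$ and $J$ count the smaller and the larger keys arriving before $U$. Given $U$, they are independent with laws $\mathrm{Bin}(a,U)$ and $\mathrm{Bin}(b,U)$. The variables $I+1$, $J+1$ and $I+J+1$ are uniform on $\{1,\dots,l\}$, $\{1,\dots,m\}$ and $\{1,\dots,n\}$ respectively.

The ancestors of $l$ are the ascending records among the $I$ smaller keys and the descending records among the $J$ larger ones. Hence the pgf of $X_{n,l}$ is
$$P_{a,b}=E[R_IR_J].\tag{2}$$
This is [7, Theorem 1]. The use of records goes back to Devroye [5].

For a sequence $(f_a)$ let $\theta f_a=a(f_a-f_{a-1})$, with $\theta f_0=0$. Define
$$M_a=\frac1{(a+1)R_{a+1}}\sum_{k=0}^aR_k^2 .$$
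From $(a+1)R_{a+1}=(a+z)R_a$ we obtain, with $\theta$ acting on the index $a$,
$$\theta R_a=wR_{a-1},\qquad(1+\theta)R_{a+1}=zR_a,\qquad(z+\theta)M_a=R_a.\tag{3}$$

## 3. Distance to the class of mixed Poisson laws

This section does not involve trees. Let $\lambda=\lambda_n\to\infty$. Call a sequence of entire pgfs $P_n$ *regular* if:

- **(R1)** the functions $\Psi_n(w)=e^{-\lambda w}P_n(1+w)$ are uniformly bounded on a fixed disc about $0$;
- **(R2)** for each $\varepsilon>0$ there is $c>0$ such that $P_n(1+w)=O(e^{-c\lambda})$ uniformly on $\{|w|\le3,\ \Re w\le-\varepsilon\}$.

Write $\mu_{j,n}=\Psi_n^{(j)}(0)$. For example, suppose each $\xi_n\ge-\lambda$ is a bounded random variable and $\sup_nEe^{|\xi_n|/4}<\infty$. Then the Poisson mixtures with random parameter $\lambda+\xi_n$ are regular, and $\mu_{j,n}=E\xi_n^j$.

Let $\mathrm{He}_j$ be the monic Hermite polynomials, with exponential generating function $e^{ty-t^2/2}$. For even $d\ge2$ and $s\in\{0,1\}$ define
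$$L_{d,s}=\min\Big\{E|q(\mathcal N)|:\ q=\sum_{j=1}^d\beta_j\mathrm{He}_{j-s},\ \beta_d=1\Big\}.\tag{4}$$

**Theorem 3.** *Let $(P_n)$ be regular, let $d=2p$, and suppose $\mu_{j,n}\to\mu_j$ for $j\le d$. Suppose that a real random variable $\xi$ taking exactly $p$ values satisfies*
$$E\xi^j=\mu_j\quad(j<d),\qquad\delta:=E\xi^d-\mu_d>0 .$$
*Then, for $s=0,1$,*
$$\inf_\nu D_s(P_n,\mathrm{MixPo}(\nu))\sim\frac{\delta L_{d,s}}{d!}\,\lambda^{-(d-s)/2},$$
*and mixing distributions with $p$ atoms attain this asymptotically.*

Moment matching and sign changes are classical tools for mixtures; see [10, 13]. We first prove two lemmas, which are variants of the Poisson–Charlier estimates in [3, 4, 8].

Write $\langle f,A\rangle=\sum_kf(k)A_k$. Then $\langle f,wA\rangle=\langle\Delta f,A\rangle$, where $\Delta f(k)=f(k+1)-f(k)$. For $\eta:\mathbb R\to\mathbb R$ put $\tilde\eta(k)=\eta((k-\lambda)/\sqrt\lambda)$.

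**Lemma 4.** *Let $q=\sum_j\alpha_j\mathrm{He}_j$ be a fixed polynomial, let $x=\lambda+O(1)$, and let $A=\sum_j\alpha_j(\sqrt\lambda\,w)^je^{xw}$. Then $\|A\|\to E|q(\mathcal N)|$. If $\eta$ is bounded with finitely many discontinuities, then $\langle\tilde\eta,A\rangle\to E[\eta(\mathcal N)q(\mathcal N)]$.*

*Proof.* Let $\pi_x(k)=e^{-x}x^k/k!$. The coefficient of $z^k$ in $w^je^{xw}$ is $\partial_x^j\pi_x(k)$. With $k=x+y\sqrt x$,
$$\frac{\pi_{x+t\sqrt x}(k)}{\pi_x(k)}=\exp\Big(-t\sqrt x+(x+y\sqrt x)\log\big(1+t/\sqrt x\big)\Big).$$
Expanding in $t$ shows that $x^{j/2}\partial_x^j\pi_x(k)/\pi_x(k)$ is a polynomial of degree $j$ in $y$, whose coefficients tend to those of $\mathrm{He}_j$. Under $\pi_x$, the variable $y$ converges in law to $\mathcal N$ and has bounded moments of each order. Also $(k-\lambda)/\sqrt\lambda-y\to0$ in probability. Both claims follow. ∎

**Lemma 5.** *If $(P_n)$ is regular, $d\ge1$ and $s\in\{0,1\}$, then*
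$$\mathcal E:=w^{-s}\Big(P_n-e^{\lambda w}\sum_{j=0}^d\mu_{j,n}\frac{w^j}{j!}\Big)\quad\text{satisfies}\quad\|\mathcal E\|=O(\lambda^{-(d+1-s)/2}).$$

*Proof.* Put $r=d+1-s\ge1$. By (R1) and Cauchy's estimates, the $\mu_{j,n}$ are bounded in $n$. Moreover $\mathcal E=e^{\lambda w}w^r\Theta_n(w)$, where $\Theta_n$ and $\Theta_n'$ are uniformly bounded on some disc $|w|\le w_0$.

On $|z|=1$ we have $\Re w=-|w|^2/2$. On the arc $|w|\le w_0$ this gives
$$|\mathcal E|=O\big(|w|^re^{-\lambda|w|^2/2}\big),\qquad|z\mathcal E'-\lambda\mathcal E|=O\big((\lambda|w|^{r+1}+|w|^{r-1})e^{-\lambda|w|^2/2}\big).$$
On the rest of the circle, both are exponentially small in $\lambda$, by (R2) and Cauchy's estimate. Parseval's identity yields
$$\sum_k\big(\lambda+(k-\lambda)^2\big)\mathcal E_k^2=O(\lambda^{-r+1/2}).$$
Since $\sum_k(\lambda+(k-\lambda)^2)^{-1}=O(\lambda^{-1/2})$, the Cauchy–Schwarz inequality gives $\|\mathcal E\|^2=O(\lambda^{-r})$. ∎

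*Proof of Theorem 3.* Let $q$ attain the minimum in (4). Let $\sigma=1$ where $q\ge0$, and $\sigma=-1$ elsewhere. Since $q\ne0$ almost everywhere, differentiating with respect to $\beta_j$ gives
$$E[\sigma(\mathcal N)\mathrm{He}_{j-s}(\mathcal N)]=0\qquad(1\le j<d).\tag{5}$$

*Step 1: upper bound.* Consider the map from $p$ weights and $p$ atoms to the moments of orders $0,\dots,d-1$. Its Jacobian at the law of $\xi$ is, up to sign, a confluent Vandermonde determinant times the product of the weights, so it is nonzero. By the inverse function theorem, for large $n$ there are $p$-valued variables $\xi_n$ whose atoms and weights converge to those of $\xi$ and which satisfy
$$E\xi_n^j=\mu_{j,n}+\frac{j!\,\delta}{d!}\beta_j\lambda^{-(d-j)/2}\qquad(1\le j<d).$$
Let $Q_n=Ee^{(\lambda+\xi_n)w}$, which is a mixed Poisson pgf for large $n$. Apply Lemma 5 to $P_n$ and $Q_n$, and use $E\xi_n^d-\mu_{d,n}\to\delta$. This gives
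$$\frac{Q_n-P_n}{w^s}=\frac\delta{d!}\lambda^{-(d-s)/2}\Big(\sum_{j=1}^d\beta_j(\sqrt\lambda\,w)^{j-s}e^{\lambda w}+o(1)\Big),\tag{6}$$
where $o(1)$ refers to the norm. Lemma 4 now gives the upper bound.

For the lower bound we construct a test function whose expectation, among all mixed Poisson laws, is smallest at $Q_n$.

*Step 2: the test function.* List the atoms of $\lambda+\xi_n$, each twice, as $x_0,\dots,x_{d-1}$. Let $\eta$ be as in Lemma 4. Define $f_\eta$ on $\mathbb N_0$ by $\Delta^sf_\eta=\tilde\eta$, with $f_\eta(0)=0$ if $s=1$. Put $g_\eta(x)=\langle f_\eta,e^{xw}\rangle$. For $j\ge1$,
$$g_\eta^{(j)}(x)=\langle\tilde\eta,w^{j-s}e^{xw}\rangle .$$
The mean value theorem for divided differences and Lemma 4 give
$$j!\,\lambda^{(j-s)/2}\,g_\eta[x_0,\dots,x_j]\to E[\eta(\mathcal N)\mathrm{He}_{j-s}(\mathcal N)]\qquad(1\le j<d).\tag{7}$$

By linear independence, there are bounded continuous functions $\chi_1,\dots,\chi_{d-1}$ with $E[\chi_i(\mathcal N)\mathrm{He}_{j-s}(\mathcal N)]=\mathbf 1_{i=j}$ for $1\le j<d$. We seek $\eta_n=\sigma+\sum_i\epsilon_{i,n}\chi_i$ for which all left sides in (7) vanish. This is a linear system for the $\epsilon_{i,n}$. By (7) and (5), its matrix tends to the identity and its right side tends to $0$. So it is solvable for large $n$, and $\|\eta_n-\sigma\|_\infty\to0$.

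Write $f=f_{\eta_n}$, $g=g_{\eta_n}$ and $c_n=g(x_0)$. By construction, $g-c_n$ vanishes to order at least two at each of the $p$ atoms.

*Step 3: $g\ge c_n$ on $[0,\infty)$ for large $n$.* We claim that the sequence $f(k)-c_n$ has at most $d$ sign changes and is eventually positive.

- If $s=0$, then $Eq(\mathcal N)=0$, so $q$ takes both signs. Hence $c_n\to E\sigma(\mathcal N)\in(-1,1)$. For large $n$, therefore, $f-c_n$ has the sign of $\tilde\sigma$. The claim follows because $q$ is monic of degree $d$.
- If $s=1$, then $\Delta f$ has the sign of $\tilde\sigma$, and $q$ is monic of degree $d-1$. So $f$ consists of at most $d$ monotone pieces and tends to $+\infty$. The claim follows again.

Descartes' rule of signs holds for entire power series: the number of positive zeros, counted with multiplicity, is at most the number of sign changes of the coefficients [12, Part V, Chapter 1]. Apply it to
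$$e^x(g(x)-c_n)=\sum_k(f(k)-c_n)\frac{x^k}{k!}.$$
The $p$ known zeros already account for $d$ zeros. They are therefore exactly double, and there are no other positive zeros. The function is positive for large $x$, so $g\ge c_n$ on $[0,\infty)$.

*Step 4: lower bound.* Let $Q$ be the pgf of any $\mathrm{MixPo}(\nu)$. If $s=1$, we may assume that $\nu$ has finite mean, since otherwise $D_1(P_n,Q)=\infty$. By Step 3,
$$\langle f,Q\rangle=\int g\,d\nu\ge c_n=\langle f,Q_n\rangle .$$
Hence
$$\|\eta_n\|_\infty D_s(P_n,Q)\ge\langle f,Q-P_n\rangle\ge\langle f,Q_n-P_n\rangle=\Big\langle\tilde\eta_n,\frac{Q_n-P_n}{w^s}\Big\rangle .$$
The right side does not depend on $\nu$. By (6) and Lemma 4 it is asymptotic to $\frac{\delta}{d!}\lambda^{-(d-s)/2}E[\sigma(\mathcal N)q(\mathcal N)]$. The last expectation equals $L_{d,s}$, and $\|\eta_n\|_\infty\to1$. ∎

**The constants.** By convexity, (5) is also sufficient for $q$ to minimise (4). This identifies the following minimisers.

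| $(d,s)$ | $q(y)$ | $L_{d,s}$ |
|---|---|---|
| $(2,1)$ | $y$ | $\sqrt{2/\pi}$ |
| $(2,0)$ | $y^2-1$ | $4/\sqrt{2\pi e}$ |
| $(4,1)$ | $y^3-(2\log2)y$ | $2\log2\cdot\sqrt{2/\pi}$ |
| $(4,0)$ | $(y^2-u)(y^2-v)$ | $L=4(v-u)\sqrt{ue^{-u}/(2\pi)}$ |

In the first two rows, (5) holds by parity. In the third, the one remaining condition is $E[|\mathcal N|;\mathcal N^2>2\log2]=\frac12E|\mathcal N|$, which holds. In the fourth, $0<u<1<v$ solve $(1-u)(v-1)=2$ and $ue^{-u}=ve^{-v}$. These equations express $Eq(\mathcal N)=0$ and the orthogonality of $\sigma$ to $\mathrm{He}_2$. A solution exists by continuity, with $u\approx0.1378$ and $v\approx3.3196$.

## 4. Proof of Theorem 1

To prove uniformity, it suffices to treat sequences along which $l$ is constant or $l\to\infty$, since every sequence has such a subsequence. Let $\ell\in\mathbb N\cup\{\infty\}$ be the limit of $l$.

**Lemma 6.** *Along such a sequence, $P_{a,b}$ is regular with $\lambda=EX_{n,l}$. Writing $\kappa_j=\kappa_j(\ell)$,*
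$$\mu_{1,n}=0,\qquad\mu_{2,n}\to\kappa_2,\qquad\mu_{3,n}\to\kappa_3,\qquad\mu_{4,n}\to\kappa_4+3\kappa_2^2 .$$

*Proof.* We have $(k+1)^{-w}R_k\to1/\Gamma(z)$ locally uniformly. Hence $|R_k|\le c(k+1)^{\Re w}$ for all $k\ge0$ and $|w|\le3$. If also $\Re w\le-\varepsilon$, where $0<\varepsilon<1$, then (2) gives
$$|P_{a,b}|\le c^2E(I+J+1)^{-\varepsilon}=O(n^{-\varepsilon}).$$
Since $\lambda\le2\log n$, (R2) holds.

For $|w|\le1/8$, the Cauchy–Schwarz inequality gives
$$E\big|(lm)^{-w}R_IR_J\big|^2\le c^4\Big(E\sqrt{\tfrac l{I+1}}\;E\sqrt{\tfrac m{J+1}}\Big)^{1/2}\le2c^4 .$$
Since $\lambda=\log(lm)+O(1)$, (R1) holds.

The same bound gives uniform integrability. We have $J/m\to U$ in probability, and likewise $I/l\to U$ if $l\to\infty$. Therefore
$$(lm)^{-w}P_{a,b}\to\begin{cases}\dfrac1{(1+2w)\Gamma(z)^2},&\ell=\infty,\\[2mm]\dfrac{l^{-w}E[U^wR_I]}{\Gamma(z)},&\ell=l<\infty.\end{cases}\tag{8}$$
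By Vitali's theorem, the derivatives at $w=0$ converge too. The choice of $\lambda$ gives $\mu_{1,n}=0$. By the moment–cumulant relations, it remains to show that the logarithm of the limit in (8) has derivatives $\kappa_2,\kappa_3,\kappa_4$ of orders $2,3,4$ at $w=0$.

For $j\ge2$, the $j$th derivative of $-\log\Gamma(1+w)$ at $0$ is $(-1)^{j-1}(j-1)!\,\zeta(j)$. This settles the case $\ell=\infty$.

For fixed $l$, let $\phi_a(u)=E[R_I\mid U=u]$. This Bernstein polynomial satisfies $u\phi_a'(u)=\theta\phi_a(u)$. Integration by parts gives
$$(z+\theta)\int_0^1u^w\phi_a(u)\,du=R_a .$$
This recurrence has a unique solution, so (3) shows that
$$E[U^wR_I]=M_a=R_lT_l,\qquad\text{where }T_l=\frac1l\sum_{k<l}(R_k/R_l)^2 .$$
The $j$th derivative of $\log R_l$ at $0$ is $(-1)^{j-1}(j-1)!\,H_l^{(j)}$.

Write $T_l=\sum_jt_j(l)(-w)^j$, with $t_0=1$ and $t_{-1}=0$. The identity $l(1+w/l)^2T_l=(l-1)T_{l-1}+1$ gives
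$$t_j(l)=\frac1l\sum_{i\le l}\Big(2t_{j-1}(i)-\frac{t_{j-2}(i)}i\Big)\qquad(j\ge1).$$
Suppressing the argument $l$, we get
$$t_1=2,\quad t_2=4-\frac{h_1}l,\quad t_3=8-\frac{2(h_1+h_2)}l,\quad t_4=16-\frac{4(h_1+h_2+h_3)-\tau_l}l .$$
So the derivatives of $\log T_l$ of orders $2,3,4$ at $0$ are
$$4-\frac{2h_1}l,\qquad-16+\frac{12h_2}l,\qquad96-\frac{96h_3-24\tau_l}l-\frac{12h_1^2}{l^2}.$$
Adding the contributions of $1/\Gamma(z)$, $R_l$ and $T_l$ gives $\kappa_j(l)$. ∎

**Lemma 7.** *For $l\le5$ we have $\kappa_2(l)<0$. For $6\le l\le\infty$ we have $\kappa_2(l)>0$ and $\delta(l)>0$.*

*Proof.* First,
$$\kappa_2(l+1)-\kappa_2(l)=\frac{2H_l}{l(l+1)}-\frac3{(l+1)^2}>0 .$$
Direct evaluation gives $\kappa_2(5)=-0.021\ldots$, $\kappa_2(6)=0.047\ldots$, $\kappa_2(12)<0.28$ and $\kappa_2(\infty)<0.72$. This proves the claims about $\kappa_2$.

Let $l\ge6$ and $x=h_2(l)/l$, with $x=0$ if $l=\infty$. As an average of the decreasing sequence $H_i/i$, the number $x$ decreases in $l$. It equals $0.624\ldots$ at $l=6$ and $0.466\ldots$ at $l=12$.

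Since $h_2\ge h_1$, the difference $h_3-h_2$ is nondecreasing. It equals $0.927\ldots$ at $l=6$. Euler's sum gives $\tau_l\le2\zeta(3)<3$. Hence $96h_3-24\tau_l\ge96h_2$, and so
$$\kappa_4+2\kappa_2^2\le86-96x,\qquad-\kappa_3\ge16-4\zeta(3)-12x>11.19-12x>0 .$$
It therefore suffices to show that
$$\kappa_2<\varphi(x):=\frac{(11.19-12x)^2}{86-96x}.$$
The function $\varphi$ decreases on $[0,5/8]$. For $6\le l\le12$ we get $\varphi(x)\ge\varphi(5/8)>0.52>\kappa_2$. For $l\ge12$ we get $\varphi(x)\ge\varphi(0.47)>0.75>\kappa_2$. ∎

*Proof of Theorem 1.* (a) Lemmas 4–6, with $d=2$, give
$$D_s(P_{a,b},e^{\lambda w})\sim\tfrac12|\kappa_2|\,E|\mathrm{He}_{2-s}(\mathcal N)|\,\lambda^{-(2-s)/2}.$$
These are the two stated equivalences. By monotonicity and $|\kappa_2(1)|=\zeta(2)-1<\kappa_2(\infty)$, we have $\sup_l|\kappa_2(l)|=\kappa_2(\infty)$. Also $\lambda\ge\log n-O(1)$. This bounds the maximum from above, and $l=\lfloor\log n\rfloor$ attains the bound asymptotically.

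(b) Apply Theorem 3 with $p=1$, $\xi=0$ and $\delta=-\kappa_2>0$.

(c) The polynomial $y^2-(\kappa_3/\kappa_2)y-\kappa_2$ has two roots of opposite signs. Let $\xi$ be the mean-zero variable supported on them. From $\xi^2=(\kappa_3/\kappa_2)\xi+\kappa_2$ we get
$$E\xi^2=\kappa_2,\qquad E\xi^3=\kappa_3,\qquad E\xi^4=\kappa_3^2/\kappa_2+\kappa_2^2 .$$
Thus $E\xi^4-\mu_4=\delta(\ell)>0$, and Theorem 3 applies with $p=2$. ∎

**Remark.** Take $l=\lceil tn\rceil$ with $0<t\le1/2$. The mixtures $\mathrm{MixPo}(\nu_{n,t})$ in (1) are regular, with $\mu_{1,n}=O(1/n)$ and $\mu_{2,n}\to4$. By Lemmas 4–6, their Wasserstein error is asymptotic to $(\pi^2/3)/\sqrt{2\pi\lambda}$. So the rate in (1) is exact for that mixing distribution, and its error is about 4.6 times that of $\mathrm{Po}(\lambda)$.

## 5. Proof of Theorem 2

For an array $(F_{a,b})_{a,b\ge0}$ define
$$(\mathcal LF)_{a,b}=(a+b+1)F_{a,b}-aF_{a-1,b}-bF_{a,b-1}.$$
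Thus $\mathcal L=1+\theta_a+\theta_b$, where the subscript shows the index on which $\theta$ acts. Every array satisfies
$$F_{a,b}=E\big[(\mathcal LF)_{I,J}\big].\tag{9}$$

To see this, take any array $f$, put $\bar f_{a,b}=Ef_{I,J}$, and condition on which of the $a+b+1$ keys arrives last. If it is key $l$, then $(I,J)=(a,b)$. Otherwise, deleting it leaves $(I,J)$ unchanged. This gives $\mathcal L\bar f=f$. Since $\mathcal L$ is injective, by induction on $a+b$, (9) follows.

### Part (a)

Let $F_{a,b}=\frac12(R_{a+1}R_b+R_aR_{b+1})$. By (3),
$$(\mathcal LF)_{a,b}=(2z-1)R_aR_b+\frac w2A_{a,b},\qquad A_{a,b}:=R_{a+1}R_{b-1}+R_{a-1}R_{b+1}-2R_aR_b .$$
Also $R_lR_m-F_{a,b}=\frac w2(R_aR_m/l+R_lR_b/m)$. Together with (2) and (9), this gives the exact identity
$$R_lR_m-(2z-1)P_{a,b}=\frac w2\Big(EA_{I,J}+\frac{R_aR_m}l+\frac{R_lR_b}m\Big).\tag{10}$$

Put $\rho_k=R_k-R_{k-1}$. Then
$$A_{i,j}=(\rho_{i+1}-\rho_i)R_j+R_i(\rho_{j+1}-\rho_j)-\rho_{i+1}\rho_j-\rho_i\rho_{j+1}.$$
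We have $\rho_0=1$ and $\rho_1-\rho_0=z-2$. For $k\ge1$,
$$\rho_k=\frac{wR_{k-1}}k,\qquad\rho_{k+1}-\rho_k=\frac{(z-1)(z-2)R_{k-1}}{k(k+1)} .$$
Hence $\sum_{k\ge0}\|\rho_{k+1}-\rho_k\|\le9$ and $\sum_{k\ge0}\|\rho_k\|^2\le1+4\zeta(2)<8$. Apply $xy\le(x^2+y^2)/2$ to the last two terms of $A_{i,j}$, and recall that $I$ and $J$ are each uniform. We obtain
$$E\|A_{I,J}\|\le17(1/l+1/m).$$

On $|z|=1$, the function $1/(2z-1)=\sum_{k\ge1}(2z)^{-k}$ is the pgf of $-G$, so it has norm 1. The pgf of $Y_{n,l}$ is $R_lR_m/(2z-1)$. Dividing (10) by $w(2z-1)$ gives the upper bound.

For the lower bound, $X_{n,l}\ge0$, whereas
$$P(Y_{n,l}<0)=R_l(\tfrac12)R_m(\tfrac12)\ge\frac1{4\sqrt{lm}},$$
because $R_k(\frac12)=4^{-k}\binom{2k}k\ge1/(2\sqrt k)$. ∎

### Part (b)

The lower bound follows from $P(X_{n,l}=0)=1/n$ and $P(Z_{n,l}=0)=1/m$.

For $a\le b$, the pgf of $Z_{n,l}$ is $Q_{a,b}=M_aR_{b+1}$. Extend $Q$ to a symmetric array. We estimate how far $Q$ is from solving $\mathcal LQ=R_aR_b$, and then cancel the leading part of this defect. All implied constants below are absolute.

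*Step 1: an estimate for $M_a$.* Put $V_a=R_{a+1}(\theta-w)M_a/w$. By (3), $(\theta-w)M_a=R_a-(1+2w)M_a$. Sum the identities
$$(k+1)R_{k+1}^2-kR_k^2=\Big(1+2w+\frac{w^2}{k+1}\Big)R_k^2,\qquad R_{k+1}^2-R_k^2=\Big(\frac{2w}{k+1}+\frac{w^2}{(k+1)^2}\Big)R_k^2$$
over $0\le k\le a$. Using them in turn gives
$$\begin{aligned}(a+1)V_a&=-R_aR_{a+1}+w\sum_{k\le a}\frac{R_k^2}{k+1}\\&=-R_aR_{a+1}+\frac{R_{a+1}^2-1}2-\frac{w^2}2\sum_{k\le a}\frac{R_k^2}{(k+1)^2}.\end{aligned}$$
Thus $\|V_a\|\le6/(a+1)$. For $b>a$, both $R_bM_a$ and $R_b/R_{a+1}$ are pgfs, so
$$\|R_bM_a\|=1,\qquad\|R_b(\theta-w)M_a\|\le\frac{12}{a+1},\qquad\|R_b\theta M_a\|\le14 .\tag{11}$$

*Step 2: the defect.* Let $W_{a,b}=((\mathcal LQ)_{a,b}-R_aR_b)/w$. For $a<b$, (3) gives
$$(\mathcal LQ)_{a,b}=R_{b+1}\theta M_a+zR_bM_a=R_aR_b+(R_{b+1}-R_b)\theta M_a .$$
On the diagonal, symmetry and (3) give
$$(\mathcal LQ)_{a,a}=R_{a+1}(1+2\theta)M_a=R_{a+1}R_a+wV_a .$$
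Therefore
$$W_{a,b}=\frac{R_b\theta M_a}{b+1}\quad(a<b),\qquad W_{a,a}=\frac{R_a^2}{a+1}+V_a .$$
In particular, $\|W_{a,b}\|=O(1/(b+1))$ for $a\le b$. Also $W_{0,b}=0$ for all $b$, since $\theta M_0=0$ and $V_0=-1$.

*Step 3: a corrector.* Define a symmetric array $C$ by $C_{0,b}=0$ and
$$C_{a,b}=\frac{Q_{a,b}}{2(b+2)}\qquad(1\le a\le b).$$
We bound $W-\mathcal LC$ for $a\le b$ in four cases.

- If $a=0$, it vanishes.
- If $a=1<b$, then $(\mathcal LC)_{1,b}=zQ_{1,b-1}/(2(b+1))$. So $(W-\mathcal LC)_{1,b}$ has norm $O(1/b)$.
- If $a=b\ge2$, then $(\mathcal LC)_{a,a}=(\mathcal LQ)_{a,a}/(2(a+2))$. So $(W-\mathcal LC)_{a,a}$ has norm $O(1/b)$. The single entry $a=b=1$ affects only the constant.
- If $2\le a<b$, use
$$\frac{R_{b+1}}{b+2}=\frac{R_b}{b+1}\Big(1+\frac{w-1}{b+2}\Big)$$
to get
$$(W-\mathcal LC)_{a,b}=\frac{R_b}{2(b+1)}\Big((\theta-w)M_a-\frac{w-1}{b+2}(\theta-1)M_a\Big).$$
By (11), this has norm $O(1/(ab))$.

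By symmetry, for all $i,j\ge0$,
$$\|(W-\mathcal LC)_{i,j}\|=O\Big(\frac{\mathbf 1_{i\ge1}}{(i+1)(j+1)}+\frac{\mathbf 1_{i=j}}{j+1}\Big).\tag{12}$$

*Step 4: averaging.* By (2) and (9),
$$\frac{Q_{a,b}-P_{a,b}}w=EW_{I,J}=C_{a,b}+E(W-\mathcal LC)_{I,J},$$
and $\|C_{a,b}\|\le1/m$. Given $U=u$, the variables $I$ and $J$ are independent, and
$$\frac{P(J=j\mid U=u)}{j+1}=\frac{P(\mathrm{Bin}(m,u)=j+1)}{mu}.\tag{13}$$
The analogous identity holds for $I$, and $P(I\ge1\mid U=u)\le lu$. So the first term in (12) has expectation at most
$$\int_0^1\min\Big(lu,\frac1{lu}\Big)\frac{du}{mu}\le\frac2m .$$
For the second term, combine (13) with the standard bound $\max_kP(\mathrm{Bin}(m,u)=k)=O((mu(1-u))^{-1/2})$. Its expectation is
$$O\Big(\frac1m+\int_{1/m}^1\frac{du}{(mu)^{3/2}\sqrt{1-u}}\Big)=O\Big(\frac1m\Big).$$
Thus $d_W(X_{n,l},Z_{n,l})=O(1/m)$. Since $m\ge n/2$, the proof is complete. ∎
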